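\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title[Ricci curvature on Cayley graphs]{Ricci curvature and entropy dissipation on Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the entropic Ricci curvature of a graph, which is the best lower bound on the Hessian of the entropy in the discrete Wasserstein metric. If the edges admit a reversible parallel transport, we bound the curvature from below in terms of a log-Sobolev constant computed at single vertices. For the walk generated by a real conjugacy class of any finite group, it follows that the curvature is at least a universal multiple of the log-Sobolev constant. For random transpositions of $n$ elements we prove that the curvature has order $1/(n\log n)$, which answers a question of Erbar, Maas and Tetali.
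\end{abstract}
\maketitle

\section{Introduction}
The Fokker-Planck equation (FPE) is the Wasserstein gradient flow of a relative entropy \cite{JKO}, and a lower bound on the Hessian of this entropy plays the role of a Ricci curvature bound. The gradient flow structure was carried over to finite graphs in \cite{CHLZ, Maas, Mielke1}, and the resulting \emph{entropic Ricci curvature} $\kappa$ was introduced in \cite{EM, Mielke2}. A positive value of $\kappa$ gives exponential decay of the entropy, the Fisher information and the Wasserstein distance. Chow, Li and Zhou \cite{CLZ} studied entropy dissipation on graphs by comparing two time derivatives of the free energy. They identified the asymptotic rate with the Hessian at the equilibrium and related it to Yano's formula. Their global rate, however, degenerates near the boundary of the probability simplex. In general, the Hessian is much harder to control far from the equilibrium than at it.

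Our aim is to obtain such global control on graphs with non-commuting moves. The standard test case is the random transposition walk on the symmetric group $S_n$, run at rate one. Its spectral gap is $2/(n-1)$ \cite{DS}, and its entropy decays at a rate of order $1/n$ \cite{GQ, BT}. Its Bakry-\'Emery curvature has order only $1/n^2$ \cite{KKRT}. Erbar, Maas and Tetali \cite{EMT} proved $\kappa\geq 4/(n(n-1))$, and left open the true order between $1/n^2$ and $1/n$. Bounds of order $1/n^2$ were later obtained by the Bochner method \cite{FM} and by couplings \cite{Ped}. For a general conjugation invariant generating set $\C$, Fathi and Maas \cite{FM} showed that $\kappa\ge0$, and that $\kappa\geq 2/|\C|$ if $\C$ consists of involutions. Abelian groups are treated in \cite{KLMP}.

We show that the failure of moves to commute produces curvature. Theorem \ref{main} bounds $\kappa$ from below by a log-Sobolev constant on the set of edges at one vertex, which measures how much parallel transport mixes the directions there. For the walk generated by a conjugacy class $\C=\C^{-1}$ of an arbitrary finite group, with log-Sobolev constant $\alpha$ and spectral gap $\lambda$, it gives
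$$\frac{1}{200}\max\Big\{\alpha,\ \frac{\lambda}{2+\log|\C|}\Big\}\leq\kappa\leq\lambda\ .$$
This runs opposite to the usual implication \cite{BE}, in which curvature is the assumption and a functional inequality is the conclusion. It also says that the Hessian at the equilibrium controls the Hessian on the whole simplex, up to one logarithm of the degree. The logarithm cannot be removed. For random transpositions we prove
$$\kappa\asymp\frac{1}{n\log n}\ ,$$
so neither of the two previously known bounds has the right order. More generally, we find the order $k/(n\log n)$ for every class of $S_n$ that moves $k\le\sqrt n$ points and has cycles of bounded length. For transvections in $SL_n(\mathbb F_2)$ we find the order $1/n$, while $2/|\C|$ is exponentially small.

Section \ref{review} recalls the discrete Wasserstein metric and the Hessian of the entropy. The general curvature bound is proved in Section \ref{transport} and applied to groups in Section \ref{groups}. Section \ref{analog} relates it to Yano's formula on compact Lie groups.

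\section{Wasserstein geometry on finite graphs}\label{review}
The material in this section is taken from \cite{Maas, EM}. Let $G=(V,E,\omega)$ be a finite connected graph with at least two vertices. The weights $\omega_{xy}=\omega_{yx}$ are positive exactly on edges, and $\sum_{x,y}\omega_{xy}=1$. Put
$$\pi_x=\sum_y\omega_{xy}\ ,\qquad P_{xy}=\frac{\omega_{xy}}{\pi_x}\ ,\qquad \Delta=P-\mathbb I\ .$$
We write sums over edges as expectations: $e=(X,Y)$ always denotes a random directed edge with law $\omega$. For a function $\Phi$ on $V$, let $\nabla\Phi(x,y)=\Phi_x-\Phi_y$.

The spectral gap $\lambda$ and the log-Sobolev constant $\alpha$ are the largest constants such that
$$\lambda\Var_\pi(f)\leq\tfrac12\E[\nabla f(e)^2]\ ,\qquad \alpha\Ent_\pi(f^2)\leq\tfrac12\E[\nabla f(e)^2]$$
for all $f\colon V\to\mathbb R$. Here $\Ent(F)=\E[F\log F]-\E F\log\E F$. By \cite{DSC},
\begin{equation}\label{compare}
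\frac{\lambda}{2+\log(1/\min_x\pi_x)}\leq\alpha\leq\frac\lambda2\leq1\ .
\end{equation}

\subsection{The metric and the gradient flow}
Let $\mathcal P_o(G)$ be the set of strictly positive probability densities with respect to $\pi$. The density on an edge is given by the logarithmic mean
$$\theta(a,b)=\int_0^1a^sb^{1-s}ds=\frac{a-b}{\log a-\log b}\ .$$
For $\rho\in\mathcal P_o(G)$ define
$$\operatorname{div}(\rho\nabla\Phi)_x=\sum_yP_{xy}\theta(\rho_x,\rho_y)(\Phi_y-\Phi_x)\ ,\qquad \A(\rho,\Phi)=\tfrac12\E\big[\theta(\rho_X,\rho_Y)\nabla\Phi(e)^2\big]\ .$$
The squared distance $\mathcal W(\rho^0,\rho^1)^2$ is the infimum of $\int_0^1\A(\rho,\Phi)dt$ over all curves from $\rho^0$ to $\rho^1$ with $\dot\rho+\operatorname{div}(\rho\nabla\Phi)=0$. In this Riemannian metric, the gradient flow of the relative entropy $\mathcal H(\rho)=\sum_x\pi_x\rho_x\log\rho_x$ is the linear FPE
\begin{equation}\label{FPE}
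\frac{d\rho}{dt}=\operatorname{div}(\rho\nabla\log\rho)=\Delta\rho\ .
\end{equation}

\subsection{The Hessian of the entropy}
By \cite{EM}, the Hessian of $\mathcal H$ at $\rho$ in the direction $\nabla\Phi$ equals
\begin{equation}\label{hess}
\begin{split}
\B(\rho,\Phi)={}&\tfrac14\E\Big[\big(\partial_1\theta(\rho_X,\rho_Y)(\Delta\rho)_X+\partial_2\theta(\rho_X,\rho_Y)(\Delta\rho)_Y\big)\nabla\Phi(e)^2\Big]\\
&-\tfrac12\E\big[\theta(\rho_X,\rho_Y)\nabla\Phi(e)\,\nabla\Delta\Phi(e)\big]\ .
\end{split}
\end{equation}
\begin{definition}
The entropic Ricci curvature of $G$ is the largest $\kappa\in\mathbb R$ such that $\B(\rho,\Phi)\geq\kappa\A(\rho,\Phi)$ for all $\rho\in\mathcal P_o(G)$ and all $\Phi$.
\end{definition}
Equivalently, $\kappa$ is the modulus of geodesic convexity of $\mathcal H$ \cite{EM}. At the equilibrium, $\B(1,\Phi)=\sum_x\pi_x(\Delta\Phi)_x^2$, and hence $\kappa\leq\lambda$. Let $\mathcal I(\rho)=\A(\rho,\log\rho)$ be the Fisher information. Along \eqref{FPE} we have $\frac{d}{dt}\mathcal H=-\mathcal I$ and $\frac d{dt}\mathcal I=-2\B(\rho,\log\rho)$. Therefore
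\begin{equation}\label{fisher}
\mathcal I(\rho(t+T))\leq e^{-2\kappa T}\mathcal I(\rho(t))\ ,\qquad T\ge0\ .
\end{equation}

\section{Curvature from parallel transport}\label{transport}
We consider graphs on which an edge can be moved so that each of its endpoints makes one step of the random walk.

\begin{definition}
A \emph{parallel transport} on $G$ is a pair of random directed edges $e=(X,Y)$, $e'=(X',Y')$ such that
\begin{itemize}
\item[(T1)] $e$ has law $\omega$, and $(e',e)$ has the same law as $(e,e')$;
\item[(T2)] given $e$, the vertex $X'$ has law $P_{X\,\cdot}$ and the vertex $Y'$ has law $P_{Y\,\cdot}$.
\end{itemize}
A \emph{coloring} is a function $\chi(x,y)=\chi(y,x)$ on edges such that $\chi(e')=\chi(e)$ almost surely and, for each color $c$, the number $q_c=\sum_{y:\chi(x,y)=c}P_{xy}>0$ is independent of $x$. We set $q=\min_cq_c$.
\end{definition}
One may always use a single color, and then $q=1$. This is the case needed for random transpositions.

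Let $\E_{y,c}$, $\Var_{y,c}$ and $\Ent_{y,c}$ refer to the conditional law given $Y=y$ and $\chi(e)=c$. The \emph{local log-Sobolev constant} is the supremum $\beta\in[0,\infty]$ of the constants for which
\begin{equation}\label{local}
\beta\,\Ent_{y,c}\big(f(X)^2\big)\leq\E_{y,c}\Big[\Var\big(f(X)\,\big|\,Y,e'\big)\Big]
\end{equation}
holds for all $y$, $c$ and $f\colon V\to\mathbb R$. The right hand side measures how uncertain the direction of $e$ remains after $e'$ is revealed. No density $\rho$ appears in \eqref{local}.

\begin{theorem}\label{main}
Let $G$ carry a parallel transport and a coloring, with constants $\beta$ and $q$ as above. Then
$$\kappa\geq\Big(\frac{85}{\beta}+\frac{30}{q}\Big)^{-1}\ .$$
\end{theorem}

We first describe the obstacle. A parallel transport writes $\B$ as a sum of nonnegative terms indexed by the pairs $(e,e')$. The known bound for random transpositions keeps only the terms in which $e'$ is the reversal of $e$, an event of probability of order $1/n^2$. The other terms contain the weights $\theta(\rho_X,\rho_Y)$. These can vary by arbitrarily large factors from edge to edge, so an unweighted inequality such as \eqref{local} does not apply to them.

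We deal with this by absorbing the weight into the vector field. For fixed $\rho$ and $\Phi$, define
\begin{equation}\label{u}
u(x,y)=\theta\big(\sqrt{\rho_x},\sqrt{\rho_y}\big)\,\nabla\Phi(x,y)=-u(y,x)\ .
\end{equation}
We show that $\B$ controls the difference between $u(e)$ and a positive multiple of $u(e')$, where the multiple does not involve $X$. By \eqref{local}, $\B$ then controls the variance of $u$ and the entropy of $u^2$ at each vertex. If $u$ is nearly constant at each vertex, antisymmetry forces $u(e')\approx-u(e)$. The two signs are in conflict, so $u$ must be small. Finally, $\A$ differs from $\E[u(e)^2]$ by a logarithmic weight, and this weight is paid for by the local entropy.

In the rest of this section we use the notation
$$g=\nabla\Phi(e)\ ,\quad g'=\nabla\Phi(e')\ ,\quad a=\frac{\rho_X}{\rho_Y}\ ,\quad a'=\frac{\rho_{X'}}{\rho_{Y'}}\ ,$$
$$\Theta(t)=\theta(t,1)\ ,\qquad R(a,b)=\Theta(b)+\Theta'(b)(a-b)-\Theta(a)\ .$$
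Since $\Theta$ is concave, $R\geq0$. Our first lemma is a form of the discrete Bochner identity. Formulas of this kind appear in \cite{CDP, EM, EMT, FM}, and for couplings in \cite{Con, Ped}.

\begin{lemma}\label{bochner}
For any parallel transport,
$$4\B(\rho,\Phi)=\E\Big[\rho_Y\big(\Theta(a)(g-g')^2+R(a,a')g'^2\big)\Big]\ .$$
\end{lemma}
\begin{proof}
Write $\theta(e)=\theta(\rho_X,\rho_Y)$, and similarly for the derivatives of $\theta$. By (T2),
$$(\Delta\rho)_X=\E[\rho_{X'}|e]-\rho_X\ ,\quad(\Delta\rho)_Y=\E[\rho_{Y'}|e]-\rho_Y\ ,\quad\nabla\Delta\Phi(e)=\E[g'|e]-g\ .$$
By homogeneity, $\partial_1\theta(e)\rho_X+\partial_2\theta(e)\rho_Y=\theta(e)$. Thus \eqref{hess} becomes
$$4\B=\E\Big[\big(\partial_1\theta(e)\rho_{X'}+\partial_2\theta(e)\rho_{Y'}\big)g^2+\theta(e)(g^2-2gg')\Big]\ .$$
We exchange $e$ and $e'$ in the first term, using (T1). Since $\partial_1\theta(e')=\Theta'(a')$ and $\partial_2\theta(e')=\Theta(a')-a'\Theta'(a')$, that term turns into $\rho_Y(R(a,a')+\Theta(a))g'^2$. As $\theta(e)=\rho_Y\Theta(a)$, the identity follows.
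\end{proof}

The next inequality is the reason for the choice \eqref{u}.

\begin{lemma}\label{scalar}
Let $w(t)=\Theta(\sqrt t)$. For all $a,b>0$,
\begin{equation}\label{s1}
w(a)^2\leq\Theta(a)\leq\big(1+\tfrac14|\log a|\big)w(a)^2\ ,
\end{equation}
and
\begin{equation}\label{s2}
\big(w(a)-w(b)\big)^2\leq4R(a,b)\ .
\end{equation}
\end{lemma}
\begin{proof}
With $z=\frac14\log a$ we have $\Theta(a)/w(a)^2=z\coth z\in[1,1+|z|]$, which is \eqref{s1}.

For \eqref{s2}, consider the decreasing function
$$h(t)=-\Theta''(t)=\int_0^1s(1-s)t^{s-2}ds\ .$$
Taylor's formula gives $R(a,b)=\int_b^a(a-t)h(t)dt$. The function $w(t)=\int_0^1t^{s/2}ds$ is increasing and concave, with $w(0+)=0$ and $w'(t)\leq w(t)/(2t)$. The average of two independent uniform variables on $[0,1]$ has density $4\min\{s,1-s\}$, so
$$w(t)^2=4\int_0^1\min\{s,1-s\}\,t^sds\ .$$
Differentiating, and using $\min\{s,1-s\}\leq1-s$, we find
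$$\frac{w(t)w'(t)}{t}\leq2h(t)\ ,\qquad\textrm{and hence}\qquad w'(t)^2\leq h(t)\ .$$
If $a>b$, then
$$\big(w(a)-w(b)\big)^2\leq(a-b)\int_b^ah(t)dt\leq2\int_b^a(a-t)h(t)dt=2R(a,b)\ .$$
Here the first step is the Cauchy-Schwarz inequality, and the second is Chebyshev's inequality for two decreasing functions. If $a<b$, concavity gives $w(t)-w(a)\leq(t-a)w(t)/t$ for $t\geq a$. Therefore
$$\big(w(b)-w(a)\big)^2=2\int_a^b\big(w(t)-w(a)\big)w'(t)dt\leq4\int_a^b(t-a)h(t)dt=4R(a,b)\ .$$
\end{proof}

\begin{lemma}\label{key}
For any parallel transport,
$$\D:=\E\Big[\Big(u(e)-\sqrt{\rho_Y/\rho_{Y'}}\;u(e')\Big)^2\Big]\leq20\,\B(\rho,\Phi)\ .$$
\end{lemma}
\begin{proof}
By homogeneity, $u(e)=\sqrt{\rho_Y}\,w(a)g$ and $u(e')=\sqrt{\rho_{Y'}}\,w(a')g'$. Using $(r+s)^2\leq5(r^2+s^2/4)$ and Lemma \ref{scalar}, we get
\begin{equation*}
\begin{split}
\D&=\E\Big[\rho_Y\Big(w(a)(g-g')+\big(w(a)-w(a')\big)g'\Big)^2\Big]\\
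&\leq5\,\E\Big[\rho_Y\big(\Theta(a)(g-g')^2+R(a,a')g'^2\big)\Big]\ .
\end{split}
\end{equation*}
By Lemma \ref{bochner}, the right hand side equals $20\B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{bochner} gives $\kappa\geq0$, which covers the case $\beta=0$. The case $\beta=\infty$ follows by a limit, so we assume that \eqref{local} holds with $0<\beta<\infty$. We abbreviate $\chi=\chi(e)$ and $U=\E[u(e)^2]$.

\smallskip
\emph{Step 1: local entropy and variance.} The random variable $\sqrt{\rho_Y/\rho_{Y'}}\,u(e')$ is a function of $(Y,e')$. Hence
$$\E\big[\Var(u(e)\,|\,Y,e')\big]\leq\D\ .$$
Applying \eqref{local} to $1+\epsilon f$ and letting $\epsilon\to0$ shows that the right hand side of \eqref{local} is also at least $2\beta\Var_{y,c}(f(X))$. We take $f=u(\cdot,y)$ and average over $y$ and $c$. This gives
\begin{equation}\label{step1}
\E\big[\Ent(u(e)^2\,|\,Y,\chi)\big]\leq\frac\D\beta\ ,\qquad\E\big[\Var(u(e)\,|\,Y,\chi)\big]\leq\frac{\D}{2\beta}\ .
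\end{equation}

\smallskip
\emph{Step 2: the size of $u$.} Define a second law of $(e,e')$ by
$$\tilde\E[F]=\E\Big[F\,\frac{\mathbf 1\{\chi(Y,Y')=\chi\}}{q_\chi}\Big]\ .$$
For a single color, $\tilde\E=\E$. In general, $\tilde\E F\leq\E F/q$ for $F\geq0$. By (T2), under $\tilde\E$ the edge $e$ still has law $\omega$, and $X$ and $Y'$ are independent and identically distributed given $(Y,\chi)$. Moreover, $\tilde\E$ is invariant under the exchange of $e$ and $e'$, because the coloring is symmetric and $\chi(e')=\chi(e)$.

Since $u$ is antisymmetric,
$$u(e)+u(e')=\big[u(X,Y)-u(Y',Y)\big]+\big[u(X',Y')-u(Y,Y')\big]\ .$$
The second moment of the first bracket under $\tilde\E$ is $2\E[\Var(u(e)|Y,\chi)]\leq\D/\beta$. The second bracket is obtained from the first by exchanging $e$ and $e'$. Thus
$$\tilde\E\big[(u(e)+u(e'))^2\big]\leq\frac{4\D}{\beta}\ .$$
For real numbers $r,r'$ and any $s>0$,
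$$r^2\leq(r+r')^2+(r-sr')^2\ .$$
Indeed, the first square is at least $r^2$ when $rr'\geq0$, and the second is at least $r^2$ when $rr'\leq0$. We take $r=u(e)$, $r'=u(e')$, $s=\sqrt{\rho_Y/\rho_{Y'}}$ and apply $\tilde\E$. The result is
\begin{equation}\label{step2}
U\leq\Big(\frac4\beta+\frac1q\Big)\D\ .
\end{equation}

\smallskip
\emph{Step 3: the logarithmic weight.} We have $|\log a|\leq\log(1+a)+\log(1+1/a)$. Reversing $e$ preserves its law and $u(e)^2$, and it replaces $a$ by $1/a$. So \eqref{s1} yields
\begin{equation}\label{step3}
2\A=\E\big[\rho_Y\Theta(a)g^2\big]\leq U+\tfrac12\E\big[u(e)^2\log(1+a)\big]\ .
\end{equation}
Recall the entropy inequality $\E[FH]\leq\Ent(F)+\E[F]\log\E[\exp H]$ for $F\geq0$. We apply it conditionally on $(Y,\chi)$, with $F=u(e)^2$ and $H=\log(1+a)$. Together with \eqref{step1} and $\log(1+t)\leq t$, it gives
$$\E\big[u(e)^2\log(1+a)\big]\leq\frac\D\beta+\E\Big[\E[u(e)^2\,|\,Y,\chi]\;\E[a\,|\,Y,\chi]\Big]\ .$$
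By the conditional independence and the symmetry noted in Step 2, the last term equals
$$\tilde\E\Big[u(e)^2\,\frac{\rho_{Y'}}{\rho_Y}\Big]=\tilde\E\Big[u(e')^2\,\frac{\rho_Y}{\rho_{Y'}}\Big]\leq2U+\frac{2\D}{q}\ .$$
We insert these bounds into \eqref{step3}, and then use \eqref{step2} and Lemma \ref{key}:
$$2\A\leq2U+\frac{\D}{2\beta}+\frac\D q\leq\Big(\frac{17}{2\beta}+\frac3q\Big)\D\leq\Big(\frac{170}{\beta}+\frac{60}q\Big)\B\ .$$
This holds for all $\rho$ and $\Phi$, which proves the theorem.
\end{proof}

\subsection{Inequalities}
Erbar and Maas \cite{EM} proved that the three inequalities below hold whenever $\kappa\geq\kappa_0>0$. Theorem \ref{main} therefore turns the local inequality \eqref{local} into global ones. In this respect it resembles Garland's method for spectral gaps \cite{Gar}.

\begin{corollary}\label{ineq}
Suppose $\beta>0$, and let $\kappa_0=(85/\beta+30/q)^{-1}$. Then for all $\rho,\tilde\rho\in\mathcal P_o(G)$ and $t\geq0$,
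$$\mathcal H(\rho)\leq\frac{\mathcal I(\rho)}{2\kappa_0}\ ,\qquad\mathcal W(\rho,1)^2\leq\frac{2\mathcal H(\rho)}{\kappa_0}\ ,\qquad\mathcal W(e^{t\Delta}\rho,e^{t\Delta}\tilde\rho)\leq e^{-\kappa_0t}\,\mathcal W(\rho,\tilde\rho)\ .$$
\end{corollary}

\section{Random walks on groups}\label{groups}
Let $\Gamma$ be a nontrivial finite group. A conjugacy class $\C$ is \emph{real} if $\C=\C^{-1}$. All classes of involutions and all classes of $S_n$ are real. Let $\mu$ be a conjugation invariant probability measure whose support generates $\Gamma$ and is a union of real classes. The Cayley graph has $V=\Gamma$, uniform $\pi$, and $P_{xy}=\mu(x^{-1}y)$.

On each class $\C$ in the support of $\mu$, consider the \emph{conjugation walk} $\sigma\mapsto\eta\sigma\eta^{-1}$, where $\eta$ has law $\mu$. It is reversible for the uniform measure on $\C$. We denote its log-Sobolev constant by $\alpha_\C$, with $\alpha_\C=\infty$ if $|\C|=1$. We also write $Z_t$ for the rate one walk on $\Gamma$ started at the identity, and $S(t)$ for the Shannon entropy of $Z_t$. If $\rho(t)$ is the density of $Z_t$, then $S(t)=\log|\Gamma|-\mathcal H(\rho(t))$.

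\begin{theorem}\label{group}
With the minimum taken over the classes in the support of $\mu$,
\begin{equation}\label{g1}
\kappa\geq\frac1{200}\min_\C\min\{\alpha_\C,\ \mu(\C)\}\ .
\end{equation}
If $\mu$ is uniform on one real class $\C$ with $|\C|\geq2$, then
\begin{equation}\label{g2}
\frac1{200}\max\Big\{\alpha,\ \frac{\lambda}{2+\log|\C|}\Big\}\leq\frac{\alpha_\C}{200}\leq\kappa\leq\min\Big\{\lambda,\ \frac{3(2+\log|\C|)}{\log|\Gamma|}\Big\}\ .
\end{equation}
\end{theorem}
\begin{proof}
Let $\zeta$ have law $\mu$ and be independent of $e$. According to an independent fair coin, set
$$e'=(\zeta X,\zeta Y)\qquad\textrm{or}\qquad e'=(X\zeta,Y\zeta)\ .$$
The law $\omega$ is invariant under left and right multiplication, and $\zeta^{-1}$ has law $\mu$. This gives (T1). Conjugation invariance of $\mu$ gives (T2). We color the edge $(x,y)$ by the class of $y^{-1}x$. The coloring is symmetric because the classes are real, and both multiplications preserve it. Also $q_\C=\mu(\C)$.

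To compute $\beta$, condition on $Y=y$ and on the color $\C$, and put
$$\tau=Y^{-1}X\ ,\qquad\eta=Y^{-1}Y'\ ,\qquad\sigma=(Y')^{-1}X'\ .$$
For left multiplication $\tau=\sigma$, and for right multiplication $\tau=\eta\sigma\eta^{-1}$. In both cases $\eta$ has law $\mu$, $\sigma$ is uniform on $\C$, and the two are independent. Hence the coin is independent of $(\eta,\sigma)$, that is, of $e'$. It follows that
$$\E_{y,\C}\Big[\Var\big(f(X)\,\big|\,Y,e'\big)\Big]=\tfrac14\,\E_{y,\C}\Big[\big(f(y\sigma)-f(y\eta\sigma\eta^{-1})\big)^2\Big]\ .$$
This is half the Dirichlet form of the conjugation walk, so $\beta=\frac12\min_\C\alpha_\C$. Theorem \ref{main} now gives \eqref{g1}.

Let $\mu$ be uniform on $\C$. By \eqref{compare} we have $\alpha_\C\leq1$, so $\kappa\geq\alpha_\C/200$. For fixed $\sigma_0\in\C$, the map $x\mapsto x^{-1}\sigma_0x$ sends the walk on $\Gamma$ to the conjugation walk. Thus the latter has log-Sobolev constant at least $\alpha$ and spectral gap at least $\lambda$. Applying \eqref{compare} on $\C$ completes the proof of the lower bounds.

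We already know that $\kappa\leq\lambda\leq2$. The element $Z_1$ is determined by a Poisson number of steps with mean one, and the entropy of that number is less than $2$. Hence $S(1)\leq2+\log|\C|$. On the other hand, $\mathcal H\leq\mathcal I/(2\kappa)$ gives $\mathcal H(\rho(1))\leq e^{-2\kappa}\log|\Gamma|$. Therefore
$$2+\log|\C|\geq(1-e^{-2\kappa})\log|\Gamma|\geq\frac\kappa3\log|\Gamma|\ .$$
\end{proof}

The lower bounds on $\kappa$ pass to the walk induced on any coset space of $\Gamma$, because lifting $\rho$ and $\Phi$ to $\Gamma$ changes neither $\A$ nor $\B$.

Both assumptions on the generating set in \eqref{g2} are needed. The group $\mathbb Z_2^m$ has generating sets of size $O(m)$ with $\lambda\geq1/2$ \cite{AR}. They are unions of real classes, and the last part of the proof gives $\kappa=O(\log m/m)$ for them. The cycle $\mathbb Z_m$ is generated by two mutually inverse classes. It has $\lambda\asymp m^{-2}$, while $\kappa$ has order $m^{-4}$ up to logarithmic factors \cite{KLMP}.

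\begin{corollary}
There is a universal constant $c>0$ such that $\kappa\geq c/\log|\C|$ for every nontrivial real class $\C$ of every finite simple group of Lie type. For the transvections in $SL_n(\mathbb F_2)$, $n\geq3$, we have $\kappa\asymp1/n$.
\end{corollary}
\begin{proof}
The eigenvalues of $P$ are the ratios $\varphi(\sigma)/\varphi(1)$, where $\sigma\in\C$ and $\varphi$ is an irreducible character. By Gluck's theorem \cite{Gluck}, there is a universal $c_0<1$ such that $|\varphi(\sigma)|\leq c_0\varphi(1)$ in these groups whenever $\sigma\neq1$ and $\varphi$ is nontrivial. Thus $\lambda\geq1-c_0$, and \eqref{g2} applies. The transvections in $SL_n(\mathbb F_2)$ form one class of involutions, with $\log|\C|\asymp n$ and $\log|\Gamma|\asymp n^2$. So the two sides of \eqref{g2} have the same order.
\end{proof}

\subsection{The symmetric group}
Let $n\geq5$, and let $\C$ be a class of $S_n$ whose elements move $k$ points, where $2\leq k\leq\sqrt n$. It generates $\Gamma=S_n$ or $\Gamma=A_n$. Each of its elements commutes with a transposition, so $\C$ is a single real class of $\Gamma$. We take $\mu$ uniform on $\C$.

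\begin{theorem}\label{sym}
There are universal constants $c,C>0$ such that, if the elements of $\C$ have no cycle longer than $L$, then
$$\frac{c\,k}{n\log n}\leq\kappa\leq\frac{C\,L^2k}{n\log n}\ .$$
For random transpositions,
$$\frac{1}{400\,n\log n}\leq\kappa\leq\frac{8C}{n\log n}\ .$$
\end{theorem}

The lower bound comes from Theorem \ref{group}. For the upper bound, we show that the entropy $S(t)$ grows almost linearly up to a time of order $n/(kL)$. The Fisher information is then nearly constant on this time scale, and \eqref{fisher} forces $\kappa$ to be small. The underlying fact is that the walk initially leaves the identity at full speed. For transpositions this is due to Berestycki and Durrett \cite{BD}, and Berestycki and \c Seng\"ul \cite{BS} related the same phenomenon to coarse Ricci curvature. We prove the estimate that we need.

\begin{lemma}\label{link}
There is a universal constant $c>0$ such that $\alpha_\C\geq ck/(n\log n)$.
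\end{lemma}
\begin{proof}
Fix $\sigma_0\in\C$ with support $\{1,\dots,k\}$. Given $f$ on $\C$, put $F(x)=f(x\sigma_0x^{-1})$ for $x\in S_n$. This function depends only on $x(1),\dots,x(k)$. For uniform $x\in S_n$, let
$$D_{ij}=\E\big[(F(x\,(i\,j))-F(x))^2\big]\ ,\qquad\Sigma=\sum_{i\leq k<l}D_{il}\ .$$
The log-Sobolev inequality for random transpositions \cite{DSC, LY} states that, for a universal $C_0$,
$$\Ent(F^2)\leq C_0\,\frac{\log n}{n}\sum_{i<j}D_{ij}\ .$$
If $i,j>k$, then $D_{ij}=0$. If $i<j\leq k<l$, then $(i\,j)=(i\,l)(j\,l)(i\,l)$ gives $D_{ij}\leq5(D_{il}+D_{jl})$. Averaging over $l$ and using $k-1\leq n-k$, we obtain $\sum_{i<j}D_{ij}\leq6\Sigma$.

The Dirichlet form of $f$ for the conjugation walk is
$$\tfrac12\E\big[(F(\eta x)-F(x))^2\big]=\tfrac12\E\big[(F(x\eta)-F(x))^2\big]\ .$$
For $i\leq k<l$, consider the event that $\eta(i)=l$ and $\eta$ fixes the other points of $\{1,\dots,k\}$. On this event $F(x\eta)=F(x\,(i\,l))$. These $k(n-k)$ events are disjoint and equally likely. Their union is the event that the support of $\eta$ meets $\{1,\dots,k\}$ exactly once. Since $n\geq k^2$, its probability is
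$$\frac{k^2}{n}\prod_{j=1}^{k-1}\Big(1-\frac{k-1}{n-j}\Big)\geq\frac{k^2}{n}\Big(1-\frac1k\Big)^{k-1}\geq\frac{k^2}{3n}\ .$$
So the Dirichlet form is at least $k\Sigma/(6n^2)$. As $\Ent(f^2)=\Ent(F^2)$, the lemma holds with $c=1/(36C_0)$.
\end{proof}

Let $|x|$ be $n$ minus the number of cycles of $x\in S_n$, fixed points included. We shall use the inequality
\begin{equation}\label{falling}
(n/\mathrm e)^j\leq n(n-1)\cdots(n-j+1)\leq n^j\ ,\qquad0\leq j\leq n\ .
\end{equation}
The lower bound holds because the geometric mean of the $j$ largest factors of $n!$ is at least $(n!)^{1/n}\geq n/\mathrm e$.

\begin{lemma}\label{class}
If the law of a random permutation $Z$ is invariant under conjugation by $S_n$, then its Shannon entropy differs from $\E|Z|\cdot\log n$ by at most $2n$.
\end{lemma}
\begin{proof}
Suppose that $x$ has $m_j$ cycles of length $j$, and let $m=\sum_jm_j=n-|x|$. The size of its class is
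$$\frac{n!}{m!}\cdot\frac{m!}{\prod_jm_j!}\cdot\frac1{\prod_jj^{m_j}}\ .$$
The second factor counts certain compositions of $n$, so it lies in $[1,2^n]$. The third lies in $[2^{-n},1]$. By \eqref{falling}, the logarithm of the class size lies between $|x|\log n-(1+\log2)n$ and $|x|\log n+n\log2$. The entropy of $Z$ is the expectation of this logarithm plus the entropy of the class of $Z$. The latter lies in $[0,n\log2]$.
\end{proof}

\begin{lemma}\label{speed}
Let $d=|\tau|$ for $\tau\in\C$, so that $k/2\leq d\leq k$. For $0<t\leq n/(32kL)$,
$$td-3k\leq\E|Z_t|\leq td\ .$$
\end{lemma}
\begin{proof}
The upper bound follows from $|xy|\leq|x|+|y|$. For the lower bound, let $\tau_1,\tau_2,\dots$ be independent and uniform on $\C$. Put $W_m=\tau_1\cdots\tau_m$ and $m_0=n/(16kL)$.

We claim that for $m\leq m_0$, two given points lie in one cycle of $W_m$ with probability at most $1/n$. If they do, they are joined by a sequence of distinct points $v_0,\dots,v_j$, with labels $b_1,\dots,b_j\leq m$, such that $v_{i-1}$ and $v_i$ lie in one cycle of $\tau_{b_i}$. In a shortest such sequence, consecutive labels differ, so pairs with the same label are disjoint. An element of $\C$ has at most $kL$ ordered pairs of distinct points in a common cycle. Hence, by \eqref{falling}, the probability that each of $r$ given disjoint pairs lies within a cycle of $\tau_1$ is at most
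$$\frac{(kL)^r}{n(n-1)\cdots(n-2r+1)}\leq\Big(\frac{8kL}{n^2}\Big)^r\ .$$
Different labels are independent, and the claim follows from
$$\sum_{j\geq1}n^{j-1}m^j\Big(\frac{8kL}{n^2}\Big)^j\leq\frac1n\sum_{j\geq1}2^{-j}=\frac1n\ .$$

Next let $x\in S_n$ and $\tau\in\C$. Let $J$ be the number of unordered pairs in the support of $\tau$ that lie in one cycle of $x$. We show that
$$|x\tau|\geq|x|+d-2J\ .$$
Write $\tau$ as a product of $d$ transpositions, which are the edges of a forest on its support. Identify the vertices that lie in the same cycle of $x$. This takes at most $J$ identifications, so the resulting multigraph has cycle rank at most $J$. Now multiply $x$ by the transpositions one at a time. All but at most $J$ of them join two different components formed by the earlier edges. Each of these merges two cycles of the current product, and so raises $|\cdot|$ by one. Each of the others lowers $|\cdot|$ by at most one. This proves the inequality.

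Combining the two facts, we get $\E|W_m|\geq m(d-k^2/n)$ for $m\leq m_0$. Note that $d-k^2/n\geq0$. Finally, $Z_t$ has the law of $W_N$, where $N$ is an independent Poisson variable with mean $t\leq m_0/2$. On $\{N>2t\}$ we have $N\leq2(N-t)^2/t$, so $\E[N\mathbf 1\{N>m_0\}]\leq2$. Therefore
$$\E|Z_t|\geq(t-2)(d-k^2/n)\geq td-3k\ .$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{sym}]
The general lower bound follows from \eqref{g2} and Lemma \ref{link}. For transpositions, $\lambda=2/(n-1)$ by \cite{DS}, and $2+\log\binom n2\leq4\log n$. So \eqref{g2} gives $\kappa\geq1/(400\,n\log n)$.

For the upper bound, set
$$T=\frac{n}{64kL}\ ,\qquad M=\frac{Td\log n}{n}\geq\frac{\log n}{128L}\ .$$
Since $k\log n\leq n$, Lemmas \ref{class} and \ref{speed} give
$$S(T)\leq(M+2)n\ ,\qquad S(2T)\geq(2M-5)n\ .$$
For $t>0$ the density $\rho(t)$ is positive and $S'(t)=\mathcal I(\rho(t))$. Also $S$ is continuous, with $S(0)=0$. Integrating \eqref{fisher} over $t\in(0,T)$, we find
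$$(M-7)n\leq S(2T)-S(T)\leq e^{-2\kappa T}S(T)\leq e^{-2\kappa T}(M+2)n\ .$$
If $M\geq14$, it follows that $2\kappa T\leq9/(M-7)\leq18/M$. Hence
$$\kappa\leq\frac{9}{MT}\leq9\cdot128\cdot64\,\frac{L^2k}{n\log n}\ .$$
If $M<14$, then $\log n<1792L$. The function $\mathbf 1\{x(1)=1\}-1/n$ is an eigenfunction of $-\Delta$ with eigenvalue $k/(n-1)$. So in this case
$$\kappa\leq\lambda\leq\frac{2k}{n}\leq\frac{3584\,Lk}{n\log n}\ .$$
\end{proof}

The upper bound used only \eqref{fisher} and $\kappa\leq\lambda$, and the latter follows from \eqref{fisher} by linearization. So for random transpositions, the best constant $K$ in
$$\frac{d^2}{dt^2}\mathcal H(\rho(t))\geq-K\,\frac d{dt}\mathcal H(\rho(t))$$
also has order $1/(n\log n)$. The entropy itself decays at a rate of order $1/n$ \cite{GQ, BT}. Comparing the two derivatives in this way, as in \cite{BE, CDP, CLZ}, therefore loses a factor of order exactly $\log n$ in this model.

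We have not determined the order of $\kappa$ for classes with unbounded cycle lengths, or for $k>\sqrt n$. For all classes with $k\leq\sqrt n$, the proof above places $\kappa$ between $ck/(n\log n)$ and $2k/n$.

\section{Connection with Riemannian geometry}\label{analog}
We end by explaining why the conjugation walk appears in Theorem \ref{group}. This section is not used in the proofs.

On a closed Riemannian manifold, Yano's formula \cite{Yano} for a gradient field reads
\begin{equation}\label{yano}
\int(\Delta\Phi)^2=\int|\mathrm D^2\Phi|^2+\int\operatorname{Ric}(\nabla\Phi,\nabla\Phi)\ .
\end{equation}
It was observed in \cite{CLZ} that both sides are the Wasserstein Hessian of the entropy at the equilibrium. On a compact Lie group with a bi-invariant metric, left and right translations define two flat connections, and the Levi-Civita connection is their average. For an orthonormal basis $(\xi_i)$ of the Lie algebra, one has \cite{Milnor}
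$$\operatorname{Ric}(v,v)=\frac14\sum_i\big|[\xi_i,v]\big|^2\ .$$
Thus the Ricci tensor is a multiple of the Dirichlet form of the adjoint action.

The parallel transport in Theorem \ref{group} is the same average of left and right translations. Let $x$ be uniform on $\Gamma$, let $\eta$ and $\tau$ have law $\mu$, and take the three independent. Put
$$\mathrm D^2_{\eta,\tau}\Phi(x)=\frac{\Phi(x\eta\tau)+\Phi(x\tau\eta)}2-\Phi(x\eta)-\Phi(x\tau)+\Phi(x)\ .$$
Lemma \ref{bochner} at $\rho=1$, the parallelogram law and the substitution $x\mapsto x\eta^{-1}$ give the exact identity
$$4\,\E\big[(\Delta\Phi(x))^2\big]=\E\big[(\mathrm D^2_{\eta,\tau}\Phi(x))^2\big]+\frac14\,\E\big[(\Phi(x\tau)-\Phi(x\eta^{-1}\tau\eta))^2\big]\ .$$
This is a discrete form of \eqref{yano}. Its last term involves only first differences of $\Phi$. It is a multiple of the Dirichlet form of the conjugation walk, and it takes the place of the Ricci term.

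On a manifold, the same Ricci tensor bounds the Hessian of the entropy at every density. On a Cayley graph, the spectral gap of the conjugation walk does not give such a bound up to a universal factor, as random transpositions show. By Theorem \ref{group}, for a single real class its log-Sobolev constant does.

\begin{thebibliography}{99}
\bibitem{AR} N. Alon and Y. Roichman, Random Cayley graphs and expanders, \emph{Random Structures Algorithms} 5 (1994).
\bibitem{BE} D. Bakry and M. \'Emery, Diffusions hypercontractives, \emph{S\'eminaire de Probabilit\'es XIX}, Lecture Notes in Math. 1123, Springer, 1985.
\bibitem{BD} N. Berestycki and R. Durrett, A phase transition in the random transposition random walk, \emph{Probab. Theory Related Fields} 136 (2006).
\bibitem{BS} N. Berestycki and B. \c Seng\"ul, Cutoff for conjugacy-invariant random walks on the permutation group, \emph{Probab. Theory Related Fields} 173 (2019).
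\bibitem{BT} S. Bobkov and P. Tetali, Modified logarithmic Sobolev inequalities in discrete settings, \emph{J. Theoret. Probab.} 19 (2006).
\bibitem{CDP} P. Caputo, P. Dai Pra and G. Posta, Convex entropy decay via the Bochner-Bakry-Emery approach, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 45 (2009).
\bibitem{CHLZ} S.-N. Chow, W. Huang, Y. Li and H. Zhou, Fokker-Planck equations for a free energy functional or Markov process on a graph, \emph{Arch. Ration. Mech. Anal.} 203 (2012).
\bibitem{CLZ} S.-N. Chow, W. Li and H. Zhou, Entropy dissipation of Fokker-Planck equations on graphs, arXiv preprint, 2017.
\bibitem{Con} G. Conforti, A probabilistic approach to convex $(\phi)$-entropy decay for Markov chains, \emph{Ann. Appl. Probab.} 32 (2022).
\bibitem{DSC} P. Diaconis and L. Saloff-Coste, Logarithmic Sobolev inequalities for finite Markov chains, \emph{Ann. Appl. Probab.} 6 (1996).
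\bibitem{DS} P. Diaconis and M. Shahshahani, Generating a random permutation with random transpositions, \emph{Z. Wahrsch. Verw. Gebiete} 57 (1981).
\bibitem{EM} M. Erbar and J. Maas, Ricci curvature of finite Markov chains via convexity of the entropy, \emph{Arch. Ration. Mech. Anal.} 206 (2012).
\bibitem{EMT} M. Erbar, J. Maas and P. Tetali, Discrete Ricci curvature bounds for Bernoulli-Laplace and random transposition models, \emph{Ann. Fac. Sci. Toulouse Math.} 24 (2015).
\bibitem{FM} M. Fathi and J. Maas, Entropic Ricci curvature bounds for discrete interacting systems, \emph{Ann. Appl. Probab.} 26 (2016).
\bibitem{GQ} F. Gao and J. Quastel, Exponential decay of entropy in the random transposition and Bernoulli-Laplace models, \emph{Ann. Appl. Probab.} 13 (2003).
\bibitem{Gar} H. Garland, $p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups, \emph{Ann. of Math.} 97 (1973).
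\bibitem{Gluck} D. Gluck, Sharper character value estimates for groups of Lie type, \emph{J. Algebra} 174 (1995).
\bibitem{JKO} R. Jordan, D. Kinderlehrer and F. Otto, The variational formulation of the Fokker-Planck equation, \emph{SIAM J. Math. Anal.} 29 (1998).
\bibitem{KLMP} S. Kamtue, S. Liu, F. M\"unch and N. Peyerimhoff, Entropic curvature not comparable to other curvatures -- or is it?, arXiv:2404.04581.
\bibitem{KKRT} B. Klartag, G. Kozma, P. Ralli and P. Tetali, Discrete curvature and abelian groups, \emph{Canad. J. Math.} 68 (2016).
\bibitem{LY} T.-Y. Lee and H.-T. Yau, Logarithmic Sobolev inequality for some models of random walks, \emph{Ann. Probab.} 26 (1998).
\bibitem{Maas} J. Maas, Gradient flows of the entropy for finite Markov chains, \emph{J. Funct. Anal.} 261 (2011).
\bibitem{Mielke1} A. Mielke, A gradient structure for reaction-diffusion systems and for energy-drift-diffusion systems, \emph{Nonlinearity} 24 (2011).
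\bibitem{Mielke2} A. Mielke, Geodesic convexity of the relative entropy in reversible Markov chains, \emph{Calc. Var. Partial Differential Equations} 48 (2013).
\bibitem{Milnor} J. Milnor, Curvatures of left invariant metrics on Lie groups, \emph{Adv. Math.} 21 (1976).
\bibitem{Ped} F. Pedrotti, Contractive coupling rates and curvature lower bounds for Markov chains, arXiv:2308.00516.
\bibitem{Yano} K. Yano, On harmonic and Killing vector fields, \emph{Ann. of Math.} 55 (1952).
\end{thebibliography}
\end{document}
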